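\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Proof}{\noindent{\bf Proof }\,}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{The GHS inequality for the random-cluster model\\ with $q<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Griffiths--Hurst--Sherman (GHS) inequality says that the magnetization of an Ising ferromagnet is concave in a positive external field. We prove it for the random-cluster model with any cluster weight $0<q<1$, on every finite graph and for all edge parameters. In fact the derivatives of the magnetization of all orders alternate in sign.

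The proof represents the partition function as that of a hard-core gas with negative activities. The representation also gives an inequality that relates the edge parameters to the field. We use it to extend Newman's critical exponent inequalities to $q<1$, and to show that the square root of the Lee--Yang gap is Lipschitz, with a constant that depends only on the maximal degree.

The correlation inequalities also hold for random spanning forests. In that case every negative power of the normalized partition function is the Laplace transform of a mixture of vectors with independent gamma components.
\end{abstract}

\section{Introduction}\label{sec-1}

The random-cluster model on a finite loopless graph $G=(V,E)$, with cluster weight $q>0$ and edge parameters $p_e\in[0,1)$, is the probability measure on subsets $\omega\subset E$ that is proportional to $P(\omega)q^{k(\omega)}$. Here
\[
P(\omega)=\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e),
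\]
and $k(\omega)$ is the number of clusters of $\omega$, that is, of components of $(V,\omega)$. It is percolation when $q=1$, and it represents the Ising model when $q=2$; see \cite{G}. We set $v_e=p_e/(1-p_e)$.

An external field $h\in[0,\infty)^V$ is introduced by adding a ghost vertex $\g$ and joining it to each $x\in V$ by an edge with parameter $1-z_x$, where $z_x=e^{-h_x}$. Let $\phi_h$ be the random-cluster measure on the enlarged graph. The magnetization at $x$ is
\[
M_x(h)=\phi_h(x\lr\g).
\]
Write $z^C=\prod_{x\in C}z_x$, with similar notation for other products. Summing over the ghost edges, we see that the partition function is $qZ(z)$, where
\begin{equation}\label{Z}
Z(z)=\sum_{\omega\subset E}P(\omega)\prod_{C\text{ a cluster of }\omega}\bigl(1-(1-q)z^C\bigr).
\end{equation}
The factor of $C$ is $(1-z^C)+qz^C$, and the second summand is the weight of the event that $C$ is not joined to $\g$. Therefore, for $q\ne1$,
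\begin{equation}\label{M}
1-M_x(h)=-\frac{q}{1-q}\,z_x\frac{\partial}{\partial z_x}\log Z(z).
\end{equation}

The GHS inequality is the statement that
\begin{equation}\label{GHS}
\frac{\partial^2M_x}{\partial h_y\,\partial h_{y'}}\le0,\qquad x,y,y'\in V,\quad h\ge0.
\end{equation}
It was proved for $q=2$ in \cite{GHS}. For $q=1$ it is clear, because $M_x(h)=1-E\exp(-\sum_{y\in C_x}h_y)$, where $C_x$ is the cluster of $x$. In both cases concavity of the magnetization is a basic tool in the study of the phase transition \cite{AB,ABF}. For $q>2$ the inequality is false.

When $q<1$ the model has no spin representation and the FKG inequality fails, so the usual methods do not apply. The lack of correlation inequalities in this range is a long-standing obstacle; see \cite{G,GW} and, for the limit $q\to0$, \cite{BCHS,BCH}. The partition function is known to be log-concave in the $v_e$ \cite{ALOV,BH}. For random forests, edges with a common endpoint were recently shown to be negatively correlated \cite{NC}. These are statements about second derivatives of the logarithm of the partition function, whereas (\ref{GHS}) concerns third derivatives. To our knowledge (\ref{GHS}) has remained open for every $q\in(0,1)$, even for a constant field.

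We prove it by showing that the percolation formula for $M_x$ survives for all $q<1$, provided the cluster is replaced by a random multiset. Let $\N=\{0,1,\ldots\}$.

\begin{theorem}\label{theo-1}
Let $0<q<1$. There are numbers $\mu(N)\ge0$ such that
\begin{equation}\label{series}
-\log Z(z)=\sum_{N\in\N^V\setminus\{0\}}\mu(N)z^N
\end{equation}
on a polydisc of radius greater than one. Consequently, for each $x\in V$ there is an $\N^V$-valued random variable $N^x$ with
\begin{equation}\label{rep}
M_x(h)=1-E\,e^{-\langle h,N^x\rangle},\qquad E N^x_y=q^{-1}\phi_0(x\lr y).
\end{equation}
\end{theorem}

This gives the GHS inequality together with its analogues of all orders.

\begin{theorem}\label{theo-2}
Let $0<q<1$. For all $k\ge1$, all $x,y_1,\ldots,y_k\in V$ and all $h\ge0$,
\begin{equation}\label{alt}
(-1)^{k-1}\frac{\partial^kM_x}{\partial h_{y_1}\cdots\partial h_{y_k}}\ge0.
\end{equation}
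Moreover, $M_x$ is concave on $[0,\infty)^V$, and
\begin{equation}\label{lin}
M_x(h)\le q^{-1}\sum_{y\in V}\phi_0(x\lr y)\,h_y.
\end{equation}
\end{theorem}

Any vertex of a graph can be regarded as the ghost. Thus (\ref{alt}) describes how a connection probability $\phi(x\lr o)$ depends on the couplings $-\log(1-p_e)$ of the edges at $o$. The case $k=1$ contains the negative correlation of adjacent edges, and the case $k=2$ is (\ref{GHS}). The range of $q$ cannot be enlarged beyond $q=1$.

\begin{example}{\rm
Let $G$ be a single vertex. Then $1-M=qz/(1+(q-1)z)$. For $q<1$ the variable in (\ref{rep}) is geometric, with $P(N=n)=q(1-q)^{n-1}$ for $n\ge1$. For $q>1$ these coefficients alternate in sign. By Bernstein's theorem and the uniqueness of Laplace transforms, (\ref{alt}) then fails for some $k$ and $h$. For $q>2$ it already fails for $k=2$ and $h=0$.}
\end{example}

The coefficients in (\ref{series}) depend on the edge parameters in the same way as the probabilities of lattice animals in percolation. This leads to the next theorem, in which we display the dependence of $M_x$ on $v$. For $t\in\mathbb{R}^E$ let $ve^t=(v_ee^{t_e})_{e\in E}$, and set
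\begin{equation}\label{kappa}
\kappa_y=\frac12\sum_{e\ni y}\log\frac{(1+v_ee^{t_e})(1+v_ee^{-t_e})}{(1+v_e)^2},\qquad y\in V.
\end{equation}

\begin{theorem}\label{theo-3}
Let $0<q<1$. For all $x\in V$, $h\ge0$ and $t\in\mathbb{R}^E$,
\begin{equation}\label{heat}
M_x(ve^t,h)+M_x(ve^{-t},h)\le2M_x(v,h+\kappa).
\end{equation}
In addition,
\begin{equation}\label{kbound}
0\le\kappa_y\le\sum_{e\ni y}\min\bigl\{t_e^2/8,\ p_e(\cosh t_e-1)\bigr\}.
\end{equation}
\end{theorem}

Now suppose that $G$ has maximal degree at most $\Delta$, and that $v_e=e^t$ for every edge, where $t$ is a real number. Let $e^{\lambda(t)}$ be the radius of the largest open polydisc centered at $0$ on which $Z$ has no zeros. We call $\lambda(t)$ the Lee--Yang gap.

\begin{theorem}\label{theo-4}
Let $0<q<1$. Then $0<\lambda(t)<\infty$, and $Z$ vanishes at the real point with all coordinates equal to $e^{\lambda(t)}$. For all real $t$ and $t'$,
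\begin{equation}\label{lip}
\bigl|\sqrt{\lambda(t)}-\sqrt{\lambda(t')}\bigr|\le\sqrt{\Delta/8}\;|t-t'|.
\end{equation}
Furthermore, if $|\sigma|<\pi$ and every $v_e$ equals $e^{t+i\sigma}$, then $Z(z)\ne0$ whenever $\max_x|z_x|<e^{\lambda(t)}\cos^\Delta(\sigma/2)$.
\end{theorem}

None of these estimates involves the size of the graph. Let $(G_n,x_n)$ be any sequence of finite rooted graphs with maximal degree at most $\Delta$, such as boxes or tori in $\mathbb{Z}^d$. For a constant field $h>0$ define
\[
M(t,h)=\limsup_nM_{x_n}(t,h),\qquad\theta(t)=\lim_{h\downarrow0}M(t,h),
\]
\[
\chi(t)=\limsup_n\sum_y\phi_0(x_n\lr y),\qquad\Lambda(t)=\liminf_n\lambda_{G_n}(t).
\]
Thus $\theta$ is the spontaneous magnetization and $\chi$ is the susceptibility.

\begin{corollary}\label{cor-1}
Let $0<q<1$, $t\in\mathbb{R}$ and $s\ne0$. Then
\begin{equation}\label{newman}
\theta(t+s)\le2M(t,\Delta s^2/8),\qquad
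\chi(t+s)\ge\frac{2q}{\Delta s^2}\,M(t,\Delta s^2/8).
\end{equation}
The set $\{\Lambda>0\}$ is open, and $\Lambda(t)=0$ implies $\Lambda(t+s)\le\Delta s^2/8$.
\end{corollary}

In particular, $\theta$ is continuous at each of its zeros. Suppose that at some point $t_c$ we have $\theta(t_c+s)\asymp s^\beta$, $\chi(t_c-s)\asymp s^{-\gamma}$ and $M(t_c,h)\asymp h^{1/\delta}$ as $s,h\downarrow0$. Then (\ref{newman}) gives
\begin{equation}\label{exponents}
\beta\ge2/\delta,\qquad\gamma\ge2(1-1/\delta).
\end{equation}
For percolation these inequalities are due to Newman \cite{N1,N2}. Both are equalities at the mean-field values $\beta=\gamma=1$, $\delta=2$.

Our last result concerns the arboreal gas, which is the limit of the model as $q\to0$ with $v_e=qb_e$. It gives a spanning forest $F$ of $G$ a probability $\mathbb{P}(F)$ proportional to $b^F$. Its partition function and magnetization in a field are
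\[
\Psi(h)=\sum_Fb^F\prod_{T\text{ a tree of }F}\Bigl(1+\sum_{y\in T}h_y\Bigr),\qquad
M_x(b,h)=1-\frac{\partial\log\Psi}{\partial h_x}.
\]
Set $r_x=1+\sum_{e\ni x}b_e$.

\begin{theorem}\label{theo-5}
For every $\alpha>0$ there is an $\N^V$-valued random variable $K$ with the following property. If, given $K$, the variables $X_x$, $x\in V$, are independent gamma variables with shapes $\alpha+K_x$ and rates $r_x$, then
\begin{equation}\label{gamma}
E\,e^{-\langle h,X\rangle}=\Bigl(\frac{\Psi(0)}{\Psi(h)}\Bigr)^\alpha,\qquad
{\rm Cov}(X_x,X_y)=\alpha\,\mathbb{P}(x\lr y).
\end{equation}
The magnetization of the arboreal gas satisfies (\ref{alt}). It also satisfies (\ref{heat}), with $b$ in place of $v$ and $\kappa_y=\sum_{e\ni y}b_e(\cosh t_e-1)$.
\end{theorem}

The passage from a series with non-negative coefficients to a mixture of independent gamma variables is that of Marcus and Rosen \cite[Theorem 2.1]{MR}, who treat the determinant of an $M$-matrix in place of $\Psi$.

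We point out what is not proved here. We do not show that $M_x$ is monotone in the edge parameters of $G$. Hence our results do not decide the conjectured negative correlation of edges with no common endpoint \cite{GW,K}, or the uniqueness of the critical point. Nor do we treat (\ref{GHS}) for $1<q<2$.

Section \ref{sec-2} contains the representation of $Z$ on which everything rests. Theorems \ref{theo-1} and \ref{theo-2} are proved in Section \ref{sec-3}. Theorems \ref{theo-3} and \ref{theo-4} and Corollary \ref{cor-1} are proved in Section \ref{sec-4}, and Theorem \ref{theo-5} in Section \ref{sec-5}. The Appendix proves a classical lemma on hard-core gases in the form that we need.

\section{Representation of the partition function}\label{sec-2}

For a connected multigraph $H$, in which loops are allowed, set
\begin{equation}\label{T}
T(H)=\sum_{A\subset E(H)}(q-1)^{k(A)-1}.
\end{equation}
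This is the Tutte polynomial of $H$ at $(q,2)$. Although its terms have both signs when $q<1$, it has the following well-known property.

\begin{lemma}\label{lem-T}
$T(H)$ is a polynomial in $q$ with non-negative coefficients. If $H$ is a tree with $j$ edges, then $T(H)=q^j$.
\end{lemma}

\Proof If $H$ has no edges, then $T(H)=1$. Otherwise choose an edge $e$ and split the sum according to whether $e\in A$. If $e$ is a loop we get $2T(H\setminus e)$. If $e$ is a bridge we get $T(H/e)+(q-1)T(H/e)=qT(H/e)$. In the remaining case we get $T(H/e)+T(H\setminus e)$, and both graphs are connected. Both statements follow by induction.\qed

For $S\subset V$ let $E(S)$ be the set of edges with both endpoints in $S$, and let $\partial S$ be the set of edges with exactly one. For non-empty $C\subset V$ define
\begin{equation}\label{w}
w(C)=(1-q)\sum_{\substack{D\subset F\subset E(C)\\(C,F)\text{ connected}}}v^Fv^D\;T\bigl((C,F)/D\bigr),
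\end{equation}
where $(C,F)/D$ is obtained from $(C,F)$ by contracting the edges of $D$. By Lemma \ref{lem-T}, when $0<q<1$ this is a polynomial in $v$ with non-negative coefficients. Note that $w(\{x\})=1-q$. Set
\begin{equation}\label{u}
u_x=z_x\prod_{e\ni x}(1+v_e)^{-1}.
\end{equation}

\begin{theorem}\label{theo-rep}
We have
\begin{equation}\label{gas}
Z(z)=\sum_{\mathcal{P}}\prod_{C\in\mathcal{P}}\bigl(-w(C)u^C\bigr),
\end{equation}
where the sum is over all families $\mathcal{P}$ of pairwise disjoint non-empty subsets of $V$, including the empty family.
\end{theorem}

\Proof Expand the product in (\ref{Z}), and let $S$ be the union of the clusters from which the second term is taken. A set $S$ is a union of clusters exactly when $\omega\cap\partial S=\emptyset$. The edges with no endpoint in $S$ are unconstrained and sum to one. Since $1-p_e=(1+v_e)^{-1}$,
\[
Z(z)=\sum_{S\subset V}z^S\prod_{e\in\partial S\cup E(S)}(1+v_e)^{-1}\sum_{\omega\subset E(S)}v^\omega(q-1)^{k_S(\omega)},
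\]
where $k_S(\omega)$ is the number of components of $(S,\omega)$.

In $u^S$ the factor $(1+v_e)^{-1}$ occurs once for $e\in\partial S$ and twice for $e\in E(S)$. To compensate we insert
\[
\prod_{e\in E(S)}(1+v_e)=\sum_{\omega'\subset E(S)}v^{\omega'},
\]
and obtain
\begin{equation}\label{double}
Z(z)=\sum_{S\subset V}u^S\sum_{\omega,\omega'\subset E(S)}v^\omega v^{\omega'}(q-1)^{k_S(\omega)}.
\end{equation}
Group the pairs $(\omega,\omega')$ according to $F=\omega\cup\omega'$ and $D=\omega\cap\omega'$. Then $v^\omega v^{\omega'}=v^Fv^D$. For fixed $D\subset F$ the set $\omega$ may be any set with $D\subset\omega\subset F$, and it determines $\omega'$. The inner sum in (\ref{double}) is therefore
\begin{equation}\label{FD}
\sum_{D\subset F\subset E(S)}v^Fv^D\sum_{D\subset\omega\subset F}(q-1)^{k_S(\omega)}.
\end{equation}

Because $\omega\subset F$, the last sum factors over the components of $(S,F)$. Consider a component $(C,F_C)$ and let $D_C=D\cap F_C$. The sets between $D_C$ and $F_C$ correspond to the sets of edges of $(C,F_C)/D_C$, and the correspondence preserves the number of components. So the factor of this component is $(q-1)T((C,F_C)/D_C)$. Summing over $F$ and $D$ with the vertex sets of the components held fixed, we see that (\ref{FD}) equals the sum of $\prod_{C\in\mathcal{P}}(-w(C))$ over all partitions $\mathcal{P}$ of $S$. The sum over $S$ gives (\ref{gas}).\qed

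\begin{remark}{\rm
When $q=0$, $T(H)$ counts the strongly connected orientations of $H$. In that case (\ref{gas}) is the inclusion--exclusion formula over sink components that underlies the cluster-popping algorithm for network reliability \cite{GP,GJ}. The doubling of edges in (\ref{double}) is a version, for general $q$, of the passage to a bi-directed graph used in those papers.}
\end{remark}

\section{Proofs of Theorems \ref{theo-1} and \ref{theo-2}}\label{sec-3}

\noindent{\bf Proof of Theorem \ref{theo-1} } By Theorem \ref{theo-rep} and Lemma \ref{lem-gas}(i), the coefficient of $u^N$ in the formal series $-\log Z$ is a polynomial in $v$ with non-negative coefficients. We write it as $\sum_{m\in\N^E}c(N,m)v^m$, where $c(N,m)\ge0$ depends on $G$ and $q$ but not on $v$. By (\ref{u}), as a formal series in $z$,
\begin{equation}\label{tausum}
-\log Z=\sum_{N,m}\tau_{N,m}(v,h),
\end{equation}
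where
\begin{equation}\label{tau}
\tau_{N,m}(v,h)=c(N,m)\,v^m\prod_{y\in V}\Bigl(e^{-h_y}\prod_{e\ni y}(1+v_e)^{-1}\Bigr)^{N_y}.
\end{equation}
Set $\mu(N)=\sum_m\tau_{N,m}(v,0)$.

For $z\in[0,1]^V$ every cluster factor in (\ref{Z}) is at least $q$, so $Z(z)>0$. Lemma \ref{lem-gas}(ii) now shows that (\ref{series}) holds on a polydisc of radius greater than one.

We may therefore differentiate term by term at every $h\ge0$. By (\ref{M}),
\begin{equation}\label{Mtau}
1-M_x(v,h)=\frac{q}{1-q}\sum_{N,m}N_x\,\tau_{N,m}(v,h).
\end{equation}
Since $M_x(0)=0$, the numbers $qN_x\mu(N)/(1-q)$ sum to one. Let $N^x$ have this distribution. This gives the first formula in (\ref{rep}).

For the second, let $C_x$ be the cluster of $x$ in $\omega$, and write
\[
M_x(h)=\frac1{Z(z)}\sum_\omega P(\omega)\bigl(1-z^{C_x}\bigr)\prod_{C\ne C_x}\bigl(1-(1-q)z^C\bigr).
\]
At $h=0$ the factor $1-z^{C_x}$ vanishes, and its derivative in $h_y$ is $1_{\{y\in C_x\}}$. The product of the other cluster factors is $q^{k(\omega)-1}$. Hence $EN^x_y=\partial M_x/\partial h_y\,(0)=q^{-1}\phi_0(x\lr y)$.\qed

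\noindent{\bf Proof of Theorem \ref{theo-2} } By (\ref{rep}), the left-hand side of (\ref{alt}) equals
\[
E\bigl(N^x_{y_1}\cdots N^x_{y_k}\,e^{-\langle h,N^x\rangle}\bigr),
\]
which is non-negative. Each function $1-e^{-\langle h,N\rangle}$ is concave in $h$ and is at most $\langle h,N\rangle$. Taking expectations gives the concavity of $M_x$ and (\ref{lin}).\qed

\section{Dependence on the edge parameters}\label{sec-4}

The proofs in this section compare the terms (\ref{tau}) at different values of $v$. For lattice animals in percolation this method was used by Kunz and Souillard \cite{KS} and by Newman \cite{N1,N2}.

\begin{lemma}\label{lem-mean}
Let $t\in\mathbb{R}^E$ and $h^+,h^-\in\mathbb{R}^V$, and let $\kappa$ be as in (\ref{kappa}). For all $N$ and $m$,
\begin{equation}\label{amgm}
\tau_{N,m}\Bigl(v,\frac{h^++h^-}{2}+\kappa\Bigr)\le\frac12\Bigl(\tau_{N,m}(ve^t,h^+)+\tau_{N,m}(ve^{-t},h^-)\Bigr).
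\end{equation}
\end{lemma}

\Proof By (\ref{tau}) and (\ref{kappa}), the left-hand side is exactly the geometric mean of the two terms on the right.\qed

\noindent{\bf Proof of Theorem \ref{theo-3} } The ratio in (\ref{kappa}) equals $1+2p_e(1-p_e)(\cosh t_e-1)$. So its logarithm lies between $0$ and $2p_e(\cosh t_e-1)$. Also, the second derivative of $s\mapsto\log(1+v_ee^s)$ is at most $1/4$, so the same logarithm is at most $t_e^2/4$. This proves (\ref{kbound}).

Take $h^+=h^-=h$ in (\ref{amgm}), multiply by $qN_x/(1-q)$, and sum. By (\ref{Mtau}),
\[
1-M_x(v,h+\kappa)\le1-\tfrac12\bigl(M_x(ve^t,h)+M_x(ve^{-t},h)\bigr),
\]
which is (\ref{heat}).\qed

\noindent{\bf Proof of Theorem \ref{theo-4} } Let $R$ be the radius of convergence of $\sum_N\mu(N)s^{|N|}$, where $|N|=\sum_yN_y$. By Theorem \ref{theo-1}, $R>1$. On the open polydisc of radius $R$ the series (\ref{series}) converges absolutely, and $Z$ is the exponential of its negative. So $Z$ has no zeros there.

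The polynomial $s\mapsto Z(s,\ldots,s)$ is not constant, because its linear coefficient is negative. It therefore has a complex zero, and $R<\infty$. If $Z(R,\ldots,R)$ were not zero, it would be positive, and Lemma \ref{lem-gas}(ii) would give convergence beyond $R$. Hence $Z(R,\ldots,R)=0$ and $R=e^{\lambda(t)}$. In particular, for a constant real $h$ the series (\ref{tausum}) converges when $h>-\lambda(t)$ and diverges when $h<-\lambda(t)$.

Apply Lemma \ref{lem-mean} with all $t_e$ equal to $s$ and with constant fields $h^\pm>-\lambda(t\pm s)$. Each $\tau_{N,m}$ is non-increasing in $h$, and $\kappa_y\le\Delta s^2/8$. So (\ref{tausum}) converges at the constant field $(h^++h^-)/2+\Delta s^2/8$. Letting $h^\pm$ decrease to $-\lambda(t\pm s)$, we get
\[
\lambda(t)\ge\tfrac12\bigl(\lambda(t+s)+\lambda(t-s)\bigr)-\Delta s^2/8.
\]
Thus $\lambda(t)-\Delta t^2/8$ is midpoint concave. It is bounded below on bounded intervals, so it is concave. Consequently, for each $t$ there is a real number $\xi$ such that
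\[
0\le\lambda(t+s)\le\lambda(t)+\xi s+\Delta s^2/8\qquad\text{for all real }s.
\]
Since the quadratic on the right is non-negative, $\xi^2\le\Delta\lambda(t)/2$. Therefore
\[
\lambda(t+s)\le\bigl(\sqrt{\lambda(t)}+\sqrt{\Delta/8}\,|s|\bigr)^2.
\]
By symmetry in $t$ and $t+s$, this is (\ref{lip}).

Finally, (\ref{gas}) and the formal identity (\ref{tausum}) remain valid for complex $v_e\ne-1$. We have $|1+e^{t+i\sigma}|\ge(1+e^t)\cos(\sigma/2)$. Hence replacing $t$ by $t+i\sigma$ multiplies the modulus of $\tau_{N,m}$ by at most $\cos(\sigma/2)^{-\Delta|N|}$. The series thus converges absolutely in the stated polydisc, and $Z$ does not vanish there.\qed

\noindent{\bf Proof of Corollary \ref{cor-1} } The magnetization is non-negative and increasing in the field. So (\ref{heat}) and (\ref{kbound}) give, after taking upper limits,
\begin{equation}\label{harnack}
M(t+s,h)\le2M(t,h+\Delta s^2/8),\qquad h>0.
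\end{equation}
Concavity on each $G_n$ gives $M(t,h'+h)\le(1+h/h')M(t,h')$ for $h'>0$. We may therefore let $h\downarrow0$ in (\ref{harnack}), which gives the first inequality in (\ref{newman}).

For the second, interchange $t$ and $t+s$ in (\ref{harnack}), take $h=\Delta s^2/8$, and use (\ref{lin}):
\[
M(t,\Delta s^2/8)\le2M(t+s,\Delta s^2/4)\le\frac{\Delta s^2}{2q}\,\chi(t+s).
\]
The statements about $\Lambda$ follow from (\ref{lip}).\qed

\section{The arboreal gas}\label{sec-5}

\begin{lemma}\label{lem-forest}
There are numbers $w_0(C)\ge0$, for $C\subset V$ with $|C|\ge2$, such that
\begin{equation}\label{Psi}
\Psi(h)=\sum_{\mathcal{P}}\prod_{C\in\mathcal{P}}\bigl(-w_0(C)\bigr)\prod_{x\notin\bigcup\mathcal{P}}(r_x+h_x),
\end{equation}
where $\mathcal{P}$ runs over the families of pairwise disjoint sets with at least two elements each.
\end{lemma}

\Proof Put $v_e=qb_e$ and $z_x=e^{-qh_x}$. As $q\to0$, the factor of a cluster $C$ in (\ref{Z}) is $q(1+\sum_{y\in C}h_y)+O(q^2)$. Also $|\omega|+k(\omega)\ge|V|$, with equality exactly for forests. Hence
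\begin{equation}\label{limit}
q^{-|V|}Z(e^{-qh})\longrightarrow\Psi(h),
\end{equation}
locally uniformly in $h\in\mathbb{C}^V$.

In (\ref{gas}), first sum over the singletons of $\mathcal{P}$. Each vertex $x$ that is not covered by a larger set then contributes
\[
1-(1-q)u_x=q(r_x+h_x)+O(q^2).
\]
Now let $|C|\ge2$ and consider a term of (\ref{w}). If $(C,F)$ contains a cycle, then $|F|\ge|C|$. If $(C,F)$ is a tree, then by Lemma \ref{lem-T} the term contains the factor $q^{|F|+|D|}q^{|F|-|D|}=q^{2|C|-2}$. In both cases the term is a polynomial in $q$ that is divisible by $q^{|C|}$. So $w_0(C)=\lim_{q\to0}q^{-|C|}w(C)$ exists and is non-negative. Since $u^C\to1$, dividing (\ref{gas}) by $q^{|V|}$ gives (\ref{Psi}).\qed

Related expansions of the forest polynomial appear in \cite{CJSSS,BC}. We need only the signs of the weights.

\medskip
\noindent{\bf Proof of Theorem \ref{theo-5} } Let $\Xi$ be the polynomial (\ref{Xi}) with weights $w_0$, singletons having weight zero. By Lemma \ref{lem-forest},
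\begin{equation}\label{PsiXi}
\Psi(h)=\Xi(u)\prod_{x\in V}(r_x+h_x),\qquad u_x=\frac1{r_x+h_x}.
\end{equation}
Let $\bar u_x=1/r_x$. For $0<s\le1$ the point $s\bar u$ corresponds to the field $h_x=r_x(1/s-1)\ge0$, so $\Xi(s\bar u)>0$. By Lemma \ref{lem-gas}, $-\log\Xi(u)=\sum_N\mu_0(N)u^N$ with $\mu_0\ge0$, and the series converges on a neighborhood of $\{|u_x|\le\bar u_x,\ x\in V\}$.

Exponentiating gives $\Xi(u)^{-\alpha}=\sum_Nc_\alpha(N)u^N$ with $c_\alpha\ge0$. We can therefore define $K$ by
\[
P(K=N)=\Xi(\bar u)^\alpha c_\alpha(N)\bar u^N.
\]
Then (\ref{PsiXi}) shows that
\[
\Bigl(\frac{\Psi(0)}{\Psi(h)}\Bigr)^\alpha=\sum_NP(K=N)\prod_{x\in V}\Bigl(\frac{r_x}{r_x+h_x}\Bigr)^{\alpha+N_x},
\]
which is the Laplace transform of $X$. From the definition of $\Psi$,
\[
\frac{\partial_x\Psi(0)}{\Psi(0)}=1,\qquad\frac{\partial_x\partial_y\Psi(0)}{\Psi(0)}=1-\mathbb{P}(x\lr y),
\]
where $\partial_x=\partial/\partial h_x$. Hence ${\rm Cov}(X_x,X_y)=-\alpha\,\partial_x\partial_y\log\Psi(0)=\alpha\,\mathbb{P}(x\lr y)$.

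By (\ref{M}) and (\ref{limit}), the random-cluster magnetization with parameters $(qb,qh)$ converges to $M_x(b,h)$ as $q\to0$, together with all its derivatives in $h$. So (\ref{alt}) passes to the limit. By (\ref{kbound}), the additional field in (\ref{heat}) is at most $q\sum_{e\ni y}b_e(\cosh t_e-1)$ at $y$. Since the magnetization is increasing in the field, (\ref{heat}) also passes to the limit, in the stated form.\qed

\section{Appendix}\label{sec-6}

The following lemma on hard-core gases goes back to Groeneveld \cite{Gr}; see \cite{SS} for a full account. Given weights $w(C)$ for the non-empty subsets $C$ of a finite set $V$, let
\begin{equation}\label{Xi}
\Xi(u)=\sum_{\mathcal{P}}\prod_{C\in\mathcal{P}}\bigl(-w(C)u^C\bigr),
\end{equation}
where $\mathcal{P}$ runs over the families of pairwise disjoint non-empty subsets of $V$.

\begin{lemma}\label{lem-gas}
{\rm(i)} Every coefficient of the formal power series $-\log\Xi(u)$ is a polynomial in the weights $w(C)$ with non-negative coefficients.

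{\rm(ii)} Suppose that $w\ge0$, that $\bar u\in(0,\infty)^V$, and that $\Xi(s\bar u)>0$ for $0\le s\le1$. Then, for some $R>1$, this series converges absolutely to a branch of $-\log\Xi$ on $\{|u_x|\le R\bar u_x,\ x\in V\}$.
\end{lemma}

\Proof (i) Call a series positive if its coefficients are of the stated kind. For $U\subset V$ let $\Xi_U$ be the sum (\ref{Xi}) restricted to families of subsets of $U$. We show by induction on $|U|$ that $\log(\Xi_{U\setminus x}/\Xi_U)$ is positive for each $x\in U$.

Splitting the sum according to the set that covers $x$, if there is one, gives
\[
\frac{\Xi_U}{\Xi_{U\setminus x}}=1-A,\qquad A=\sum_{x\in C\subset U}w(C)u^C\,\frac{\Xi_{U\setminus C}}{\Xi_{U\setminus x}}.
\]
Each ratio in $A$ is a product, possibly empty, of ratios $\Xi_{U'\setminus x'}/\Xi_{U'}$ with $U'\subset U\setminus x$. These are exponentials of positive series, by the induction hypothesis. So $A$ is positive and has no constant term. It follows that $-\log(1-A)=\sum_{j\ge1}A^j/j$ is positive, which completes the induction. Removing the points of $V$ one at a time expresses $-\log\Xi$ as a sum of such logarithms.

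(ii) The function $f(s)=-\log\Xi(s\bar u)$ is analytic in a neighborhood of $[0,1]$. By (i), its Taylor coefficients at $0$ are non-negative. By Pringsheim's theorem, a finite radius of convergence of such a series is a singular point. Hence the radius exceeds one. This gives absolute convergence of the series in $u$ on the stated set, for some $R>1$. There the formal identity $\exp(\log\Xi)=\Xi$ holds as an identity of functions.\qed

\end{document}
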